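# Two Torsion Generators for the Mapping Class Group of a Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in large genus the mapping class group of a closed surface with $r$ marked points is generated by two torsion elements, whose orders are bounded independently of the genus and of $r$. If $r=0$ or $r$ is large, the orders can be prescribed, subject only to the obvious obstructions. In particular they can be 2 and 3.

## §1. Introduction

**1.1.** Let $\Gamma^*_{g,r}$ be the mapping class group of a closed oriented surface of genus $g$ with $r$ marked points, which may be permuted. Luo [Lu] proved that $\Gamma^*_{g,r}$ is generated by torsion elements unless $(g,r)=(2,5k+4)$, and by involutions if $g\ge3$. He asked for the least number of torsion generators. We find this number for every $r$ when the genus is large.

**Theorem.** *There is a constant $K$ such that, for all $g\ge K$ and all $r\ge0$, the group $\Gamma^*_{g,r}$ is generated by two torsion elements of order at most $K$.*

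*Moreover, let $m,n\ge2$ with $(m,n)\ne(2,2)$. There is a constant $K(m,n)$ such that for all $g\ge K(m,n)$:*

*(a) $\Gamma^*_{g,0}$ is generated by an element of order $m$ and an element of order $n$;*

*(b) if $r\ge K(m,n)$, then $\Gamma^*_{g,r}$ is generated by an element of order $m$ and an element of order $n$ if and only if $mn$ is even.*

The pair $(2,2)$ is excluded because two involutions generate a dihedral group. The condition in (b) is necessary because elements of odd order induce even permutations of the marked points.

**Corollary.** *Suppose $g\ge K(2,3)$, and either $r=0$ or $r\ge K(2,3)$. Then $\Gamma^*_{g,r}$ is a quotient of $PSL(2,\mathbf Z)=\mathbf Z_2*\mathbf Z_3$, and it is generated by three conjugate involutions.*

Indeed, let $x,y$ be generators of orders 2 and 3. The three involutions $y^ixy^{-i}$ generate a normal subgroup of index 1 or 3. The index is 1 because, by Luo's theorem, the group is generated by involutions.

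**1.2.** Brendle and Farb [BF] and Kassabov [Ka] gave the first uniform bounds in Luo's question. Korkmaz [Ko1] showed that two elements of order $4g+2$ suffice when $r\le1$. Monden [Mo2] showed that $\Gamma^*_{g,r}$ has two generators, not required to be torsion, for $g\ge3$ and all $r$. We know of no earlier result giving two torsion generators for all $r$ in large genus.

For closed surfaces, Korkmaz and Margalit asked for which $k$ there are two generators of order $k$, and Korkmaz asked for the least such $k$ (see [Ma], [Yi1]). Yildiz [Yi1] found several generating pairs, in each of which at least one order grows with $g$. For fixed orders, three generators were known to suffice, by Monden [Mo1] for $k=3$ and by Lanier [La] for $k\ge6$ and large $g$. Part (a) shows that each $k\ge3$ works for all large $g$, so the least $k$ is eventually 3.

Three involutions generate $\Gamma^*_{g,0}$ for $g\ge4$, by work of Korkmaz [Ko2], Yildiz [Yi2] and Guo (see [GS]). Altunöz, Pamuk and Yildiz [APY1], [APY2] obtained three involutions for large $g$ and large even $r$, but needed four for odd $r$. The corollary covers both parities.

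**1.3.** Our strategy is to start with a large finite group $A=\langle x,y\rangle$ of symmetries of the surface, and to replace $y$ by a conjugate $fyf^{-1}$. Each relation of $A$ then produces an element of $G=\langle x,fyf^{-1}\rangle$ which is a product of translates of $f^{\pm1}$. We build $f$ from pieces with disjoint supports, so that for one relation everything cancels outside a single subsurface $W$. This puts all Dehn twists of $W$ in $G$. We then recover the pieces of $f$ one at a time.

Conjugating a periodic map by Dehn twists to get a second generator is the method of [Ko1] and [Yi1]. Storing many generators at sparse positions and extracting them by commutators goes back to B. H. and H. Neumann [NN].

**1.4.** We have not computed the constants, and the theorem says nothing in small genus. Some restrictions on $g$ and $r$ are unavoidable for the orders 2 and 3. Guo and Sun [GS] proved that three involutions do not generate $\Gamma^*_{3,0}$. Also, $S_5$, $S_6$ and $S_8$ are not quotients of $\mathbf Z_2*\mathbf Z_3$ [Mi]. We do not know whether $r=5,6,8$ are the only exceptions in large genus.

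**1.5.** Section 2 contains two lemmas on Dehn twists. Section 3 constructs the symmetric surfaces. Section 4 states a criterion for generation, deduces the theorem from it, and then proves the criterion.

## §2. Dehn Twists on Subsurfaces

**2.1.** Let $\Sigma$ be a closed oriented surface with a finite set $P$ of marked points. Write $\Gamma^*$ for its mapping class group and $\Gamma$ for the subgroup fixing $P$ pointwise. Curves are simple, closed and disjoint from $P$. Subsurfaces are compact and connected, with non-empty boundary disjoint from $P$. We write $D_c$ for the positive Dehn twist on $c$, and $N(\cdot)$ for a small regular neighborhood. *Change of coordinates* refers to the classification of surfaces, used as in [FM, §1.3].

For a subsurface $Z$, let $\Gamma(Z)\subset\Gamma$ be generated by the twists on curves in $Z$. By the Dehn–Lickorish theorem, it contains every class that is supported in $Z$ and fixes $P$ pointwise. It is unchanged if we add to $Z$ a complementary disc with at most one marked point.

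**2.2.** We use the following form of the Humphries generators.

**Proposition** ([LP, §2]; see also [FM, §4.4]). *Let $Z$ have genus $h\ge2$, with $s\ge1$ boundary components and no marked points. Then $Z$ is a regular neighborhood of a union of curves $a_1,\dots,a_s,b_1,\dots,b_{2h-1}$ as follows. Each $a_i$ meets $b_1$ once, each $b_i$ meets $b_{i+1}$ once, and there are no other intersections. The curves $a_i,a_{i+1}$ and a component of $\partial Z$ bound a pair of pants. The twists on these curves and on one further curve $b_0\subset N(a_1\cup b_1\cup b_2)$ generate the mapping class group of $Z$ relative to $\partial Z$.*

Capping some boundary components by once-marked discs gives generators of $\Gamma(Z)$ when $Z$ has marked points. We call any such set of curves a *standard system*.

If $h\ge3$ and $\alpha$ is a non-separating proper arc in $Z$, then some standard system meets $\alpha$ in exactly one point. To see this, note that an arc across the annulus $N(a_s)$, for $s\ge2$, joins two different boundary components. An arc across $N(b_{2h-1})$ is non-separating and has both ends on one component. By change of coordinates, $\alpha$ is one of these two arcs.

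**2.3. Lemma.** *Let $Z$ be a subsurface of genus at least 3.*

*(a) If a curve $c$ meets $Z$ in one arc, and this arc does not separate $Z$, then $\Gamma(Z\cup N(c))=\langle\Gamma(Z),D_c\rangle$.*

*(b) Let $W$ be a subsurface of genus $h\ge3$ with connected boundary. Suppose a curve $c\subset Z$ meets $W$ in one arc $\alpha$, which does not separate $W$, and $Z\cap W=N(\alpha)$. Then $\Gamma(Z\cup W)=\langle\Gamma(Z),\Gamma(W)\rangle$.*

**Proof.** (a) The surface $Z\cup N(c)$ is $Z$ with a band attached. Choose a standard system for it which meets the cocore of the band once. Then one curve $c'$ of the system runs once over the band, and the others lie in $Z$. The arc $c'\cap Z$ does not separate $Z$, since another curve of the system crosses it once. We may assume it has the same endpoints as $c\cap Z$. By change of coordinates, an element of $\Gamma(Z)$ carries $c$ to $c'$. This proves (a).

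(b) Choose a standard system in $W$ which meets $\alpha$ only in one point of $b_{2h-1}$. Add to $Z$ neighborhoods of $b_{2h-1},\dots,b_1,a_1,\dots,a_s$, in this order. Each curve meets the preceding surface in one arc. That arc is crossed once by $c$ or by an earlier curve, so it is non-separating and (a) applies. Up to isotopy, the final surface is $Z\cup W$ with some once-marked discs removed. $\square$

**2.4.** Let $W$ be a subsurface of genus $h\ge3$ with connected boundary. Put $Q=P\cap W$ and $q=|Q|$. Let $M\subset\Gamma^*$ consist of the classes supported in $W$ that induce even permutations of $Q$.

**Lemma.** *(a) The group $M$ is generated by 13 elements.*

*(b) Suppose $u\in M$ carries $a$ to $b$, where $a,b$ are disjoint curves in $W$ and $W-(a\cup b)$ is connected. Suppose also that $q=0$, or that $q\ge5$ and $u$ acts non-trivially on $Q$. Then $u$ normally generates $M$.*

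**Proof.** (a) Take a standard system with $s=q+1$ and one marked point between each $a_i$ and $a_{i+1}$. The product $D_{b_1}\cdots D_{b_{2h-1}}$ carries $b_i$ to $b_{i+1}$ for $1\le i\le 2h-2$. By change of coordinates, some class supported in $W$ carries $(a_1,\dots,a_q)$ to $(a_2,\dots,a_{q+1})$. Add to these two elements $D_{a_1},D_{b_0},D_{b_1}$ and lifts of two generators of $\mathrm{Sym}(Q)$. These seven elements generate the group of all classes supported in $W$. Since $M$ has index at most 2 in it, Schreier's formula gives 13 generators.

(b) This is the lantern argument of [Ha] and [Lu, §1.3]; compare [LM]. The normal closure contains $uD_au^{-1}D_a^{-1}=D_bD_a^{-1}$. By change of coordinates, it contains the corresponding element for every pair of disjoint curves with connected complement in $W$. The lantern relation writes a non-separating twist as a product of three such elements. So the normal closure contains $\Gamma(W)$. Finally, $M/\Gamma(W)=\mathrm{Alt}(Q)$ is trivial or simple. $\square$

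## §3. Symmetric Surfaces

**3.1.** Let $A$ be a non-trivial finite group. A *list* is a sequence $t_1,\dots,t_k$ in $A-\{1\}$ made of consecutive pairs $(t,t^{-1})$, in which such a pair occurs for every $t\ne1$. Some of the indices $j$ may be declared *marked*.

Take a surface $W$ of genus $h$ with connected boundary, containing a set $Q$ of $q$ marked points. Close it up with a disc. In the disc choose disjoint proper arcs $\delta_1,\dots,\delta_k$, in cyclic order and coherently oriented, which cut off disjoint half-discs. Choose a point $z_j$ in the $j$-th half-disc.

Take copies $aW$ of $W$, for $a\in A$, and call them *tiles*. For each $a$ and $j$, attach a copy of the band $N(\delta_j)$ running from $aW$ to $at_jW$. This gives a connected regular $A$-cover of $W\cup\bigcup N(\delta_j)$. Since $t_1\cdots t_k=1$, it extends to a cover of the closed surface branched only over the $z_j$. Call the covering surface $\Sigma$.

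Let $P$ be the preimage of $Q$ and of the $z_j$ with $j$ marked. The complement of the tiles and bands consists of discs, each with at most one point of $P$. Among the discs over the $j$-th half-disc, the one adjacent to the tile $W$ contains a point $\tilde z_j$ with stabilizer $\langle t_j\rangle$. By the Riemann–Hurwitz formula,
$$g=1+|A|(h-1)+\sum_{\text{pairs }(t,t^{-1})}\bigl(|A|-[A:\langle t\rangle]\bigr),\qquad r=q|A|+\sum_{j\text{ marked}}[A:\langle t_j\rangle].$$
We always take $h\ge3$, so $g\ge2$ and $A$ embeds in $\Gamma^*$.

Suppose that the indices of the non-trivial cyclic subgroups of $A$ have greatest common divisor 1. By appending unmarked pairs to a given list, we can put $g$ in any residue class modulo $|A|$ without changing the $A$-set $P$. Hence *finitely many extensions of the list, with $h$ above any given bound, realize all sufficiently large genera.* This kind of count is due to Kulkarni [Ku].

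**3.2.** Regard the tiles and bands as the vertices and edges of a graph. For each $a\ne1$ choose two bands $B_a,B'_a$ from $W$ to $aW$. This is possible because $a$ occurs at least twice in the list. The bands $B_a$ form a spanning tree. Each band $B$ outside this tree closes up with it to a cycle through two or three distinct tiles, one of which is $W$.

We realize these cycles by curves. For each passage of each cycle through a band, draw in $\Sigma/A$ a new parallel copy of the corresponding arc $\delta_j$, inside $N(\delta_j)$. Then join the ends of consecutive passages by arcs in $W-Q$, called *corners*.

If $h$ is at least the number of corners, the corners can be made disjoint. Indeed, view $W$ as a disc with $h$ tubes attached, and send each corner over its own tube, whose feet are placed near the ends of that corner. The meridian of the tube meets this corner once and misses the others. The number of corners depends only on the list, and we always assume $h$ is large enough for this construction.

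We obtain disjoint curves in $\Sigma/A$. The curve belonging to $B$ lifts homeomorphically to a curve $c_B$ following the cycle of $B$. Let $d_B\subset W$ be the meridian belonging to the corner of $c_B$ in the tile $W$. Then:

* the curves $ac_B$, over all $a\in A$ and all $B$, are pairwise disjoint;
* each $c_B$ meets at most three tiles, including $W$, and meets each in one non-separating arc;
* $d_B$ meets $c_B$ once and misses all the other curves $ac_{B'}$.

**3.3. Lemma.** *The groups $\Gamma(aW)$, $a\in A$, and the twists $D_{c_B}$ generate $\Gamma$.*

**Proof.** We enlarge a subsurface $Z$, starting with $W$, while keeping $\Gamma(Z)$ inside the subgroup in question.

For each $a\ne1$ in turn, apply Lemma 2.3(a) to the curve $c_{B'_a}$, and then Lemma 2.3(b) to the tile $aW$. Up to isotopy, this adds $B_a\cup B'_a\cup aW$ to $Z$.

For each remaining band $B$ in turn, $c_B$ meets $Z$ in one arc, which $d_B$ crosses once. So Lemma 2.3(a) adds $B$. What is left of $\Sigma$ consists of discs with at most one marked point. $\square$

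**3.4.** An *arc system* $\beta$ is a finite, possibly empty, union of disjoint arcs in $\Sigma$. Each arc joins two distinct points of $P$ and otherwise misses $P$. We require every translate of $\beta$ to miss all the $c_B$ and $d_B$. We write $\sigma$ for the product of the positive half-twists on the arcs of $\beta$.

A *spoke* is an arc from $z_j$ to $\partial W$ which lies in the $j$-th half-disc and misses $N(\delta_j)$. We shall use the following arc systems and their translates. The extra corners, at most two, are chosen together with those of 3.2.

(I) For each marked $j$, prolong a spoke a short way into $W$, and place a point of $Q$ at its end. If the number of these arcs is odd, add a short arc joining two further points of $Q$. Lift all the arcs so that they meet only the tile $W$. Then $\sigma$ induces an even permutation.

(II) For two marked indices $i,j$, join their spokes by a corner. This lifts to an arc from $\tilde z_i$ to $\tilde z_j$ which meets only the tile $W$.

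(III) For a marked index $j$ and an index $i\ne j$, follow a spoke from $z_j$, a corner, a new parallel copy of $\delta_i$, another corner, and a second spoke back to $z_j$. If $t_i\notin\langle t_j\rangle$, this simple loop lifts to an arc from $\tilde z_j$ to $t_i\tilde z_j$ which meets two tiles.

In each case, distinct translates of the arcs have disjoint interiors.

## §4. Generating Pairs

**4.1.** Suppose a group $A$ is generated by finite subgroups $X$ and $Y$. The *coset graph* $\mathcal G$ has vertex set $A/X\sqcup A/Y$ and edge set $A$, where the edge $a$ joins $aX$ to $aY$. It is connected, and $A$ acts on it on the left. Two parallel edges count as a cycle.

A *frame* consists of a finite subtree $T$ and disjoint sets $E,E'$ of edges outside $T$ with both ends in $T$. We require $|E|\ge2$ and $|E'|=13$. Writing $L=E\cup E'$, we also require:

$(*)$ *For each $a\ne1$ in $A$, the graph $T\cup E$ has a cycle containing no edge of $aL$.*

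Let $U\subset A$ be the set of edges of $T\cup L$, and put $V=U^{-1}UL^{-1}$. Fix a vertex $v_0\in A/X$ of $T$. For $e\in L$, let $\gamma_e$ be the loop at $v_0$ in $T\cup\{e\}$ which crosses $e$ once, from $eX$ to $eY$. The group $F=\pi_1(T\cup E,v_0)$ is free on the $\gamma_e$ with $e\in E$.

Suppose now that $A\subset\Gamma^*$ and $f\in\Gamma^*$. Put $f_a=afa^{-1}$. For a loop $\gamma$ at $v_0$ with successive edges $a_1,\dots,a_{2k}$, put
$$f[\gamma]=f_{a_1}f_{a_2}^{-1}f_{a_3}\cdots f_{a_{2k}}^{-1}.$$
This defines a homomorphism $\pi_1(\mathcal G,v_0)\to\Gamma^*$.

**4.2. Proposition.** *Let $A=\langle X,Y\rangle$ be finite, with a frame satisfying $3|U|^3<|A|$, and let $1\ne w\in F$. There is an integer $n_0$ with the following property. Let $(\Sigma,P)$ be constructed as in §3, with $h\ge n_0$, and with $q=0$ or $q\ge n_0$. Let $\beta$ be an arc system such that*

*(i) $\beta$ misses the tiles $aW$ with $a\in V$;*

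*(ii) $\beta$ meets at most one tile, or $X=Y=A$;*

*(iii) $\sigma[w]=1$.*

*Then there is $f\in\Gamma^*$ such that $G=\langle X,fYf^{-1}\rangle$ contains $\Gamma$ and $\sigma Y\sigma^{-1}$, and contains $aMa^{-1}$ and $\sigma aMa^{-1}\sigma^{-1}$ for all $a\in A$.*

Here $M$ is the group of 2.4 for the tile $W$. The empty arc system satisfies (i)–(iii) for any $w$. The proof is given in 4.6, after the applications.

**4.3.** We first find suitable finite groups. Fix $m,n\ge2$, not both 2. Put $\ell=\mathrm{lcm}(m,n)$, $\zeta=e^{2\pi i/\ell}$ and $\xi=\zeta^{\ell/m}$. Let $\hat A$ be the group of isometries of $\mathbf C$ generated by
$$x(z)=\xi z,\qquad y(z)=\zeta^{\ell/n}z+1.$$
These have orders $m$ and $n$. Put $X=\langle x\rangle$ and $Y=\langle y\rangle$. The commutator $\tau=xyx^{-1}y^{-1}$ is the translation by $\xi-1$.

**Lemma.** *The coset graph of $\hat A$ has a frame.*

**Proof.** If the graph were a tree, $\hat A$ would be the free product $X*Y$. That group contains a non-abelian free group, whereas $\hat A$ is metabelian. So the graph has a cycle $C$.

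For a large integer $s$, the cycles $C_i=\tau^{2^is}C$, $1\le i\le16$, are disjoint. Each edge $e$ of $C_i$ is an isometry satisfying
$$e(0)=2^is(\xi-1)+O(1),$$
where the error is bounded independently of $s$.

Order $\mathbf C=\mathbf R^2$ lexicographically. Choose an edge $e_i$ in each $C_i$, so that $e_1$ minimizes $e(0)$ on $C_1$ and $e_2$ maximizes $e(0)$ on $C_2$. Put $E=\{e_1,e_2,e_3\}$ and $E'=\{e_4,\dots,e_{16}\}$. Removing these edges leaves the graph connected. So the disjoint paths $C_i-e_i$ lie in a finite tree $T$ which avoids $L$. The graph $T\cup E$ contains $C_1,C_2,C_3$.

Suppose $aL$ contains an edge of each of these three cycles, say $ae_{\pi(i)}\in C_i$ for $i=1,2,3$. Since $a$ is an isometry and $s$ is large, $|2^{\pi(i)}-2^{\pi(j)}|=|2^i-2^j|$. Hence $\{\pi(i),\pi(j)\}=\{i,j\}$ for each pair, and so $\pi(i)=i$.

The linear part of $a$ is therefore $1+O(1/s)$. It is an $\ell$-th root of unity, so it equals 1, and $a(z)=z+\mu$. The choice of $e_1$ gives $\mu\ge0$, and that of $e_2$ gives $\mu\le0$. Thus $a=1$, which proves $(*)$. $\square$

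For a prime $p\equiv1\pmod\ell$, choose a ring homomorphism $\mathbf Z[\zeta]\to\mathbf Z/p$ sending $\zeta$ to an element of order $\ell$. It maps $\hat A$ to the affine group of $\mathbf Z/p$. This map is injective on any given finite set once $p$ is large, since a non-zero algebraic integer has non-zero norm.

Choose two large such primes $p\ne p'$, with both maps injective on $UU^{-1}U\cup UX\cup UY$. Let $A$ be the image of $\hat A$ in the affine group of $\mathbf Z/pp'$. Since $\xi-1$ becomes a unit,
$$A=\{z\mapsto\zeta^iz+b\},\qquad |A|=pp'\ell.$$
We take the primes so large that $|A|>3|U|^3+\ell|U|^2$.

The elements $x,y$ keep their orders, and $T\cup L$ embeds in the coset graph of $A$. It is still a frame. Indeed, suppose $aL$ contains an edge of each of $C_1,C_2,C_3$. Then $a$ is the image of some $\hat a\in UU^{-1}$. By injectivity on $UU^{-1}U$, the set $\hat aL$ has the same property, so $\hat a=1$.

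The group $A$ is generated by three cyclic subgroups: the translation groups $A_1,A_2$ of orders $p,p'$, and the stabilizer $A_3$ of $0$. Their indices $p'\ell$, $p\ell$, $pp'$ have greatest common divisor 1.

**4.4.** We now prove parts (a) and (b) of the theorem, using this group $A$.

For (a), take $q=0$, no marked indices, and $\beta$ empty. Proposition 4.2 gives $\langle x,fyf^{-1}\rangle=\Gamma=\Gamma^*$. By 3.1, all large genera occur.

For (b), suppose $mn$ is even. After interchanging $m$ and $n$ if necessary, $m$ is even and $\ell/m$ is odd.

*The marked set.* For each residue class modulo $|A|$, fix positive integers $i_1,i_2,i_3$ such that $i_1p'\ell+i_2p\ell+i_3pp'$ lies in that class. For $\nu=1,2,3$, put into the list $i_\nu$ marked entries which generate $A_\nu$. Varying $q$ gives all large $r$ in the class.

Replacing $(q,i_3)$ by $(q-1,i_3+\ell)$ preserves $r$, but changes the sign of $x$ on $P$. Indeed, it adds an even number of isomorphic orbits, and removes one free orbit, on which $x$ is a product of an odd number $|A|/m$ of $m$-cycles. So we may assume that $x$ acts on $P$ as an odd permutation. By 3.1, finitely many lists now cover all pairs $(g,r)$ with $g$ and $r$ large, with $h$ and $q$ as large as we need.

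*The arcs.* For distinct $u,u'\in U$, the element $u^{-1}u'$ lies in neither $A_1$ nor $A_2$, since these are the kernels of the two reductions. It also fixes at most one point of $A/A_3=\mathbf Z/pp'$. So at most $\ell|U|^2$ elements $b\in A$ satisfy $b^{-1}u^{-1}u'b\in A_1\cup A_2\cup A_3$ for some such $u,u'$. Choose $b$ outside this set and outside $V$.

Let $\beta$ be the translate by $b$ of the system (I). For each marked $j$, the points $ub\tilde z_j$, $u\in U$, are distinct. Hence the systems $u\beta$, $u\in U$, are pairwise disjoint, and the $\sigma_u$ commute. Proposition 4.2 applies with $w=[\gamma_{e_1},\gamma_{e_2}]$. The resulting group $G=\langle x,fyf^{-1}\rangle$ contains $\Gamma$. It remains to find its image $\bar G$ in $\mathrm{Sym}(P)$.

*The permutations.* We use the fact that the alternating groups of two intersecting sets, each of size at least 3, generate the alternating group of their union. Put $Q^+=Q\cup\{\tilde z_j: j\text{ marked}\}$.

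The group $\bar G$ contains $\mathrm{Alt}(bQ)$ and $\mathrm{Alt}(\sigma bQ)$. For large $q$ these two sets intersect, so $\bar G$ contains $\mathrm{Alt}(bQ^+)$. This includes the permutation induced by $\sigma$. Since $\sigma Y\sigma^{-1}\subset G$, it follows that $\bar G$ contains the image of $A$, and hence every $\mathrm{Alt}(aQ^+)$.

For marked $j$, the sets $aQ^+$ and $at_jQ^+$ share the point $a\tilde z_j$, and these $t_j$ generate $A$. Thus $\bar G\supset\mathrm{Alt}(P)$. As $x$ is odd, $G=\Gamma^*$. This proves (b).

**4.5.** Parts (a) and (b), with $(m,n)=(2,3)$, give the first assertion of the theorem for all but finitely many $r$. The next lemma handles each remaining value, and so completes the proof of the theorem.

**Lemma.** *For each $r\ge1$ there is an integer $k$ such that $\Gamma^*_{g,r}$ is generated by two elements of order $k$ for all large $g$.*

**Proof.** Suppose $X\cap Y$ contains an element $t$ of order at least 44. Its powers are parallel edges of $\mathcal G$. Put
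$$T=\{t\},\qquad E=\{1,t^2\},\qquad E'=\{t^5,t^8,\dots,t^{41}\}.$$
If $a\ne1$, then $aL$ contains at most one of $1,t,t^2$. So this is a frame, with $|U|=16$.

We take $q=0$ and $k>3\cdot16^3$. In each case below, 3.1 gives all large genera and Proposition 4.2 gives $G\supset\Gamma$. We must choose $\beta$ and check that $\bar G=\mathrm{Sym}(P)$.

*The case $r=3$.* Let $k$ be a power of 2, and let $A=\mathbf Z_3\rtimes\langle x\rangle$, where $x$ has order $k$ and inverts $\mathbf Z_3$. Let $y$ be the conjugate of $x$ by a generator of $\mathbf Z_3$. Then $X=\langle x\rangle$ and $Y=\langle y\rangle$ generate $A$, and we take $t=x^2=y^2$. The group $A$ has cyclic subgroups of indices 2 and 3. Mark one entry equal to $x$, and let $\beta$ be empty. Then $G\supset A$, and $A$ induces $S_3$ on $P$.

In the other cases, $X=Y=A=\langle x\rangle$ is cyclic of order $k$, and $t=x$.

*The cases $r=1,2$.* Take $k$ even, mark one entry equal to $x^r$, and let $\beta$ be empty. Then $x$ generates $\mathrm{Sym}(P)$.

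For $r\ge4$, the system $\beta$ will be one arc meeting at most two tiles. Since $2|V|<|A|$, we can translate it so that (i) holds. Write $\sigma_i=x^i\sigma x^{-i}$. The map $\gamma\mapsto\sigma[\gamma]$ sends the two free generators of $F$ to
$$\phi=\sigma_0\sigma_1^{-1},\qquad\psi=\sigma_2\sigma_1^{-1}.$$
For (iii) we need a fixed non-trivial relation between $\phi$ and $\psi$.

*The case of odd $r\ge5$.* Let $2(r-2)$ divide $k$, and mark entries $x^2$ and $x^{r-2}$. Then $P$ consists of points $u_i=x^iu_0$, with $i$ modulo 2, and $v_i=x^iv_0$, with $i$ modulo $r-2$. Let $\beta$ be an arc of type (II), with ends $u_0,v_0$.

The arc $x\beta$ misses $\beta$ and $x^2\beta$, and these two share one endpoint. So $\sigma_1$ commutes with $\sigma_0$ and $\sigma_2$, which satisfy the braid relation. Hence $\phi\psi\phi=\psi\phi\psi$.

The elements $x^{r-2}$ and $\sigma x^{r-2}\sigma^{-1}$ of $G$ induce the transpositions $(u_0\,u_1)$ and $(v_0\,u_1)$. Their conjugates by powers of $x$ generate $\mathrm{Sym}(P)$.

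*The case of even $r\ge4$.* Let $r$ be a proper divisor of $k$, and mark one entry $x^r$. Then $P$ consists of points $u_i=x^iu_0$, with $i$ modulo $r$. Let $\beta$ be an arc of type (III), with ends $u_0,u_1$.

The arcs $\beta,x\beta,x^2\beta$ form an embedded path, so $\sigma_0,\sigma_1,\sigma_2$ satisfy the relations of the four-string braid group. Put
$$c=\psi\phi^{-1}=\sigma_2\sigma_0^{-1},\qquad d=\phi^{-1}c\phi=\sigma_1c\sigma_1^{-1}.$$
The braid relations give $\sigma_0^{-1}d\sigma_0=cd$ and $\sigma_1d\sigma_1^{-1}=dc^{-1}d$. We obtain the Gorin–Lin relation [GL]
$$\phi^{-1}d\phi=d^2c^{-1}d.$$
As a relation in $\phi,\psi$ it is non-trivial, since the exponent sum of $\psi$ is 1 on the left and 2 on the right.

The element $\sigma x\sigma^{-1}x^{-1}\in G$ induces a 3-cycle on $u_0,u_1,u_2$. Together with the odd $r$-cycle induced by $x$, it generates $\mathrm{Sym}(P)$. $\square$

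**4.6. Proof of Proposition 4.2.**

*Choice of $n_0$.* For each $a\ne1$, choose a cycle as in $(*)$, and let $F_a$ be its normal closure in $F$. Finitely many non-trivial normal subgroups of a non-abelian free group have non-trivial intersection. So there is $\rho\ne1$ lying in every $F_a$, in $[F,F]$, and in the normal closure of $w$. Since $F$ is residually finite, there are $n_0\ge5$ and a homomorphism $\pi:F\to\mathrm{Alt}(n_0)$ with $\pi(\rho)\ne1$.

*Choice of $f$.* Fix $n_0$ disjoint curves in $W$ with connected complement. If $q>0$, also fix $n_0$ points of $Q$. For $e\in E$, choose $s_e\in M$ which permutes these curves, and these points, according to $\pi(\gamma_e)$. By Lemma 2.4(a), we can choose elements $s_e$, $e\in E'$, which generate $M$.

Each $c_B$ meets at most three tiles, and $3|V|<|A|$. So some translate $b_Bc_B$ misses all tiles $aW$ with $a\in V$. Since $c_B$ meets $W$, we have $b_B\notin V$. Put
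$$f'=\prod_{e\in L}e^{-1}s_ee,\qquad f''=\prod_BD_{b_Bc_B},\qquad f=f'f''\sigma.$$
As $L^{-1}\subset V$, all these factors have disjoint supports. On the tile $bW$, the conjugate $f'_a$ acts as $bs_eb^{-1}$ if $a=be$ with $e\in L$, and acts trivially if $a\notin bL$.

*Groups at the vertices.* Let $G=\langle X,fYf^{-1}\rangle$, and define
$$H_{aX}=aGa^{-1},\qquad H_{aY}=af^{-1}Gfa^{-1}.$$
These are well defined, since $X\subset G$ and $Y\subset f^{-1}Gf$. Along each edge,
$$H_{aX}=f_aH_{aY}f_a^{-1}.\tag{1}$$
In particular, an element commuting with $f_a$ lies in both of these groups or in neither.

For every loop $\gamma$ at $v_0$,
$$f[\gamma]\in H_{v_0}.\tag{2}$$
To check this we may translate, and assume $v_0=X$. Then
$$f[\gamma]=a_1\cdot f(a_1^{-1}a_2)f^{-1}\cdot(a_2^{-1}a_3)\cdot f(a_3^{-1}a_4)f^{-1}\cdots a_{2k}^{-1},$$
and the factors lie alternately in $X$ and $fYf^{-1}$.

We also need the following fact.
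$$\text{If }b\notin V,\text{ then }\mathcal G\text{ stays connected when the edges }L\cup\{b^{-1}\}\text{ are removed.}\tag{3}$$
Indeed, $b^{-1}\notin LU^{-1}U$, and this set contains $U$. So $T$ survives, and it joins the ends of each edge of $L$. Take a cycle $C$ in $T\cup E$ and an edge $u$ of $C$. The cycle $b^{-1}u^{-1}C$ contains $b^{-1}$ and no edge of $L$. The rest of this cycle joins the ends of $b^{-1}$.

*Step 1: $M\subset H_{v_0}$.* For $a\in U$, the factors of $f_a$ are supported in the following mutually disjoint regions:

* the tiles $bW$ with $b\in UL^{-1}$, which include $W$;
* a neighborhood of the curves $ub_Bc_B$, $u\in U$;
* a neighborhood of the arcs $u\beta$, $u\in U$.

Disjointness follows from the definition of $V$ and from 3.4. So for a loop $\gamma$ in $T\cup L$, we can compute $f[\gamma]$ in each region separately.

Take $\gamma=\rho$. The twists commute with one another, so they cancel because $\rho\in[F,F]$. The half-twists contribute $\sigma[\rho]$, which is trivial by (iii). On a tile $bW$ with $b\ne1$, only edges of $bL$ contribute. The homomorphism from $F$ given by this tile therefore kills $F_b$, and so kills $\rho$.

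Only $W$ remains. Thus $f[\rho]\in M$ is the word $\rho$ evaluated at $\gamma_e=s_e$. It permutes the chosen curves and points by $\pi(\rho)\ne1$. By Lemma 2.4(b), it normally generates $M$. By (2), it lies in $H_{v_0}$.

For $e\in E'$, the element $f[\gamma_e]\in H_{v_0}$ is $s_e$ times a class supported outside $W$. These $s_e$ generate $M$, so $H_{v_0}\cap M$ is normal in $M$. Hence $M\subset H_{v_0}$.

*Step 2: $f''\in G$.* Fix $B$, and write $c=c_B$, $d=d_B$ and $a_0=b_B^{-1}$. By 3.2 and 3.4, $f_a$ fixes $d$ whenever $a\notin L\cup\{a_0\}$, while $f_{a_0}(d)=D_c(d)$.

By Step 1, $D_d\in H_{v_0}$. By (1) and (3), $D_d\in H_v$ for every vertex $v$. Applying (1) to the edge $a_0$, we find that $H_{a_0X}$ contains the twists on both $d$ and $D_c(d)$. Since $c$ and $d$ meet once, $D_dD_c(d)=c$. So $D_c\in H_{a_0X}=a_0Ga_0^{-1}$, which says that $D_{b_Bc_B}\in G$.

*Step 3: $M\subset H_v$ for every $v$.* Since $f''\in G$, we have $f^{-1}Gf=(f'\sigma)^{-1}G(f'\sigma)$. So (1) also holds with $(f'\sigma)_a$ in place of $f_a$. This element commutes with $M$ whenever $a\notin L$ and $a\beta$ misses $W$.

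We claim that such edges connect all the vertices. By (i), they include the edges of $T$. If $X=Y=A$, then $T$ contains both vertices of $\mathcal G$. Otherwise, by (i) and (ii), there is $b\notin V$ such that $\beta$ meets no tile other than $bW$, and (3) applies. This proves the claim, and Step 3 follows from Step 1.

Thus every $aMa^{-1}$ lies in both $G$ and $f^{-1}Gf$.

*Step 4: conclusion.* By Step 3, $f'\in G$. Since also $f''\in G$, we have $f^{-1}Gf=\sigma^{-1}G\sigma$. So $G$ contains $\sigma Y\sigma^{-1}$ and all the groups $\sigma aMa^{-1}\sigma^{-1}$.

The class $\sigma$ fixes every curve $ac_B$. Hence the set of those curves whose twists lie in $G$ is invariant under both $X$ and $Y$, and so under $A$. By Step 2 it contains each $b_Bc_B$, and therefore each $c_B$. Also $\Gamma(aW)\subset aMa^{-1}\subset G$ for all $a$. Lemma 3.3 now gives $\Gamma\subset G$. $\square$

**4.7. Remarks.**

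1. Suppose $m$ and $n$ are both odd. The argument of 4.4, without the adjustment of sign, shows that for large $g$ and $r$ the index 2 subgroup of $\Gamma^*_{g,r}$ inducing even permutations is generated by elements of orders $m$ and $n$.

2. The lower bound on $r$ in part (b) enters because $P$ must be invariant under a large finite quotient of $\mathbf Z_m*\mathbf Z_n$. When $r=1$, for instance, such a group is cyclic, and so has order at most $\ell$. Prescribing the orders for small positive $r$ therefore needs a further argument.
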